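\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\partial_t^\alpha}
\newcommand{\Dg}{\Delta_g}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cl}{cl}

\title{A short proof that one measurement of heat or fractional diffusion determines a closed manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
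Helin, Lassas, Ylinen and Zhang proved that a closed Riemannian manifold is determined by one solution of the heat equation, or of a space--time fractional diffusion equation, generated and observed in an open set during a finite time. Their proof ends in a uniqueness theorem for the wave equation, which rests on the boundary control method and on Tataru's unique continuation theorem. We give a short proof that invokes none of these results. The measurement yields a unitary operator intertwining the Laplacians of any two manifolds with the same data. This operator preserves arrival times of waves, is therefore multiplicative, and so comes from an isometry. The one fact needed about waves is proved from an elementary Carleman estimate for the Laplacian.

\medskip\noindent
\textbf{Keywords}: inverse problem, single measurement, fractional diffusion, unique continuation
\end{abstract}

\section{Introduction}

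\subsection{Statement of the problem and main results}

Let $(M,g)$ be a smooth connected closed Riemannian manifold with $\dim M\ge2$, and let $V\subset M$ be nonempty and open, with smooth boundary. Fix $\alpha,\beta\in(0,1]$ and $T>0$. We study the problem
\begin{equation}\label{eq:FDE}
  \D u+(-\Dg)^\beta u=f\quad\text{in }M\times(0,\infty),\qquad u|_{t=0}=0.
\end{equation}
Here $(-\Dg)^\beta$ is the spectral power of the Laplace--Beltrami operator, $\partial_t^1=\partial_t$, and
\[
  \D u(t)=\frac1{\Gamma(1-\alpha)}\int_0^t(t-r)^{-\alpha}u'(r)\,dr\qquad(0<\alpha<1)
\]
is the Caputo derivative. For $\alpha=\beta=1$ this is the heat equation. A \emph{strong solution} is a function $u\in C^1([0,\infty);L^2(M))$ with $u(0)=0$ that takes values in the domain of $(-\Dg)^\beta$ and satisfies the equation for every $t\ge0$. It is denoted by $u^f$. Functions on $V$ are extended by zero to $M$.

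The measurement is generated by a train of pulses.

\begin{definition}\label{def:h}
A source $h\in C_c^\infty((0,T);L^2(V))$ is \emph{admissible} if
\[
  h(t)=\sum_{k=1}^\infty a_k(t)\,\xi_k,
\]
where the $\xi_k$ span a dense subspace of $L^2(V)$, and the $a_k\in C_c^\infty((T_{k-1},T_k))$ are non-negative and not identically zero, for some times $0=T_0<T_1<T_2<\dots<T$.
\end{definition}

To construct such a source, take $T_k=(1-2^{-k})T/2$, choose any $\xi_k$ and $a_k$ as above, and scale $a_k$ so that $\|a_k\|_{C^k}\|\xi_k\|_{L^2(V)}\le2^{-k}$. The series then converges uniformly with all its time derivatives. Any auxiliary metric on $\cl(V)$ can be used for the norm, so the construction does not involve $g$.

Let $(\wt M,\wt g)$ and $\wt V\subset\wt M$ be a second manifold and open set of the same kind, and let $\theta:\cl(\wt V)\to\cl(V)$ be a diffeomorphism. A tilde marks the objects that belong to $\wt M$.

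\begin{theorem}\label{thm:main}
Let $h$ be any admissible source. If
\begin{equation}\label{eq:data}
  \theta^*u^h=\wt u^{\,\theta^*h}\quad\text{on }\wt V\times[0,T),
\end{equation}
then there is a Riemannian isometry $\Phi:\wt M\to M$ with $\Phi=\theta$ on $\wt V$.
\end{theorem}

\begin{remark}
This contains the main theorem of Helin, Lassas, Ylinen and Zhang \cite[Theorem~1]{HLYZ}, and the particular source constructed there is admissible. The two metrics are not assumed to agree on the observation set.
\end{remark}

From now on we identify $\wt V$ with $V$ through $\theta$. By compactness of the closures, the two volume measures are comparable on $V$, so they define the same space $L^2(V)$. For $\lambda\ge0$, let $P_\lambda$ be the orthogonal projection of $L^2(M)$ onto $\ker(\Dg+\lambda)$; it is zero unless $\lambda$ is an eigenvalue. Theorem~\ref{thm:main} splits into two statements.

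\begin{proposition}\label{prop:projections}
If \eqref{eq:data} holds for an admissible source, then
\begin{equation}\label{eq:projections}
  (P_\lambda\xi)|_V=(\wt P_\lambda\xi)|_V\qquad(\lambda\ge0,\ \xi\in L^2(V)).
\end{equation}
\end{proposition}

\begin{theorem}\label{thm:isometry}
If \eqref{eq:projections} holds, then there is a Riemannian isometry $\Phi:\wt M\to M$ that is the identity on $V$.
\end{theorem}

\subsection{Motivation and literature}

The proof in \cite{HLYZ} recovers the whole source-to-solution operator of \eqref{eq:FDE} by an approximation argument, and converts it into that of the wave equation. It then applies a theorem of Helin, Lassas, Oksanen and Saksala \cite[Theorem~2]{HLOS}. That theorem is proved by the boundary control method of Belishev and Kurylev \cite{Bel,BK,KKL}, which reconstructs the manifold from distance functions and depends on Tataru's unique continuation theorem \cite{Tat}. The recent extension to complete manifolds by Lassas and Wu \cite{LW} follows the same route, and Ylinen's work on disjoint data \cite{Yl} also builds on the geometric argument of \cite{HLOS}.

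Our aim is to replace this whole chain, for closed manifolds, by a few pages. We take for granted three scalar facts about the Mittag--Leffler function and textbook material: the spectral theory and interior estimates of the Laplacian, finite speed of propagation, and the theorems of Phragm\'en--Lindel\"of and Stone--Weierstrass. There are three simplifications.

First, no approximation of sources is needed, because a non-negative pulse can be divided out of a Laplace transform. The pulse train, its decoding by time analyticity, and the passage to residues are ideas of \cite{HLYZ}. For boundary data, a similar use of pulses and Laplace transforms is found in \cite{KLLY}.

Second, we compare two manifolds instead of reconstructing one, and so never build a topology, charts or a metric. The idea that distance functions generate the algebra $C(M)$ in a way visible from the data is that of Belishev's eikonal algebra; see \cite{BD}. That they separate points is a standard step of the boundary control method \cite{KKL,HLOS}. A matching of eigenspaces is also used in \cite{Yl}.

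Third, we prove directly that a wave first reaches a point at a time equal to the distance from that point to its initial support (Proposition~\ref{prop:arrival}). The statement is a known consequence of Tataru's theorem. The Gaussian transform that turns waves into harmonic functions goes back to Robbiano \cite{Rob}. He and H\"ormander \cite{Ho92} obtained the result up to a constant factor, which would not suffice here. The sharp constant is usually derived from Tataru's Carleman estimate with a nonlocal weight; see \cite{LL}. We get it from the ordinary elliptic estimate, by a suitable choice of weight and a classical lemma on Laplace transforms. We have not found this shortcut in the literature.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:direct} solves \eqref{eq:FDE} and computes the arrival time of a wave. Section~\ref{sec:inverse} proves Proposition~\ref{prop:projections} and Theorem~\ref{thm:isometry}. A reader who accepts Tataru's theorem can omit Section~\ref{sec:lemmas} and the proofs in Section~\ref{sec:arrival}.

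\section{Preliminaries}\label{sec:prelim}

\subsection{The Mittag--Leffler function}

Let $E_{\alpha,\alpha}(z)=\sum_{j\ge0}z^j/\Gamma(\alpha j+\alpha)$, and for $\lambda\ge0$ put
\[
  F_\lambda(t)=t^{\alpha-1}E_{\alpha,\alpha}(-\lambda t^\alpha)\qquad(\re t>0).
\]
For $\alpha=1$ this is $e^{-\lambda t}$, and the following facts are elementary. For $\alpha<1$ see \cite[Theorem~1.6 and (1.80)]{Pod} and \cite[Chapters~6 and~7]{Die}.
\begin{enumerate}[(i)]
\item $F_\lambda$ is holomorphic, and $|F_\lambda(t)|\le C|t|^{\alpha-1}$ with $C$ independent of $\lambda$.
\item Its Laplace transform is $\mathcal LF_\lambda(s)=(s^\alpha+\lambda)^{-1}$ for $s>0$.
\item For $b\in C_c^\infty((0,\infty))$, the convolution $y=F_\lambda*b$ is the only solution in $C^1([0,\infty))$ of $\D y+\lambda y=b$, $y(0)=0$.
\end{enumerate}

\subsection{Two classical lemmas}\label{sec:lemmas}

The first lemma is a form of \cite[Lemma~A.2.1]{Sim}, and the second is a special case of H\"ormander's Carleman estimate \cite[Chapter~VIII]{Ho63}. We include their short proofs.

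\begin{lemma}\label{lem:laplace}
Let $b:\R\to\C$ be bounded and continuous, and let $R>0$. If
\[
  \int_\R e^{-\tau t^2/2}b(t)\,dt=O(e^{-\tau R})\qquad(\tau\to+\infty),
\]
then $b$ is odd on the interval $\{t^2/2<R\}$.
\end{lemma}

\begin{proof}
The integral equals $\int_0^\infty e^{-\tau r}B(r)\,dr$, where $B(t^2/2)=(b(t)+b(-t))/t$ for $t>0$. The part $r>R$ contributes $O(e^{-\tau R})$. Hence
\[
  G(z)=\int_0^Re^{z(R-r)}B(r)\,dr
\]
is bounded on the positive real axis. It is also entire, of exponential type, and bounded for $\re z\le0$. By the Phragm\'en--Lindel\"of theorem in the two remaining quadrants, $G$ is bounded, hence constant. It tends to zero as $z\to-\infty$, so $G=0$ and $B=0$ on $(0,R)$.
\end{proof}

\begin{lemma}\label{lem:carleman}
Let $\Psi$ be a smooth real function near a point $p$ of a Riemannian manifold with Laplacian $\Delta$. Suppose that for some $m\in\R$ its Hessian at $p$ satisfies
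\begin{equation}\label{eq:convexity}
  \nabla^2\Psi(X,X)>-m|X|^2\quad(X\ne0),\qquad
  \nabla^2\Psi(\nabla\Psi,\nabla\Psi)>m|\nabla\Psi|^2.
\end{equation}
Then $p$ has a neighborhood $O$ such that, for all sufficiently large $\tau$,
\[
  \|e^{\tau\Psi}v\|_{L^2}\le\|e^{\tau\Psi}\Delta v\|_{L^2}\qquad(v\in C_c^\infty(O)).
\]
\end{lemma}

\begin{proof}
Choose $O$ relatively compact, with \eqref{eq:convexity} valid on its closure. We may assume that $v$ is real. With $z=e^{\tau\Psi}v$ we have $e^{\tau\Psi}\Delta v=Az+Bz$, where
\[
  Az=\Delta z+\tau^2|\nabla\Psi|^2z,\qquad Bz=-\tau\,(2\nabla\Psi\cdot\nabla z+z\Delta\Psi).
\]
Integration by parts gives
\begin{align*}
  2\langle Az,Bz\rangle&=\int 4\tau\,\nabla^2\Psi(\nabla z,\nabla z)+4\tau^3\,\nabla^2\Psi(\nabla\Psi,\nabla\Psi)z^2-\tau(\Delta^2\Psi)z^2,\\
  -4m\tau\langle Az,z\rangle&=\int 4\tau m|\nabla z|^2-4\tau^3m|\nabla\Psi|^2z^2.
\end{align*}
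By \eqref{eq:convexity}, the sum of these is at least $(c\tau^3-C\tau)\|z\|^2$ with $c>0$. Therefore
\begin{align*}
  \|Az+Bz\|^2&\ge\|Az\|^2+4m\tau\langle Az,z\rangle+(c\tau^3-C\tau)\|z\|^2\\
  &\ge(c\tau^3-4m^2\tau^2-C\tau)\|z\|^2.\qedhere
\end{align*}
\end{proof}

\section{Analysis of the direct problem}\label{sec:direct}

This section concerns a single manifold. We represent the solution of \eqref{eq:FDE}, and then turn to waves.

\subsection{The strong solution}

Define $K(t)\xi=\sum_\lambda F_{\lambda^\beta}(t)P_\lambda\xi$ for $\xi\in L^2(M)$ and $\re t>0$. By (i) and orthogonality, the series converges locally uniformly in $t$. Thus $K(t)\xi$ is holomorphic in $t$, and $\|K(t)\|\le C|t|^{\alpha-1}$. By (ii),
\begin{equation}\label{eq:resolvent}
  \mathcal L(K\xi)(s)=\sum_\lambda\frac{P_\lambda\xi}{s^\alpha+\lambda^\beta}\qquad(s>0).
\end{equation}

\begin{proposition}\label{prop:solution}
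For $f\in C_c^\infty((0,\infty);L^2(M))$, problem \eqref{eq:FDE} has exactly one strong solution, namely $u^f(t)=\int_0^tK(t-r)f(r)\,dr$.
\end{proposition}

\begin{proof}
The function $u=K*f$ is $C^1$, with $u'=K*f'$ and $u(0)=0$. By (iii), its coefficients in an orthonormal eigenbasis, with eigenvalues $\lambda_j$, satisfy $\D u_j+\lambda_j^\beta u_j=f_j$. So the numbers $\lambda_j^\beta u_j(t)$ are the coefficients of $f(t)-\D u(t)\in L^2(M)$. This says that $u(t)$ lies in the domain of $(-\Dg)^\beta$ and that the equation holds. The coefficients of any strong solution solve the same scalar problems, so (iii) also gives uniqueness.
\end{proof}

\subsection{The first arrival time of a wave}\label{sec:arrival}

For $f\in C^\infty(M)$, let
\[
  w^f(x,t)=\sum_\lambda\cos(t\sqrt\lambda)\,P_\lambda f(x).
\]
This function solves $\partial_t^2w=\Dg w$ with Cauchy data $(f,0)$. It is smooth, and each of its derivatives is bounded on $M\times\R$. We write $d$ for the Riemannian distance and use the convention $\inf\emptyset=\infty$.

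\begin{proposition}\label{prop:arrival}
For all $f\in C^\infty(M)$ and $y\in M$,
\begin{equation}\label{eq:arrival}
  \inf\{|t|:(y,t)\in\supp w^f\}=d(y,\supp f).
\end{equation}
\end{proposition}

In particular, an eigenfunction $\varphi$ that vanishes on a nonempty open set is zero. Indeed, $w^\varphi=\cos(t\sqrt\lambda)\varphi$, so the left side of \eqref{eq:arrival} is infinite for $y$ in that set.

The proposition rests on a local statement.

\begin{lemma}\label{lem:local}
Let $w=w^f$, and let $\psi$ be a smooth real function on an open neighborhood $N$ of $x_0\in M$ such that
\begin{equation}\label{eq:psi}
  \nabla^2\psi\ge-g\quad\text{and}\quad\nabla^2\psi(\nabla\psi,\nabla\psi)>|\nabla\psi|^2\qquad\text{at }x_0.
\end{equation}
Suppose that $w(x,t)=0$ whenever $x\in N$ and $\frac12(t-t_1)^2<\psi(x)$, for some fixed $t_1\in\R$. If $\frac12(t_0-t_1)^2=\psi(x_0)$, then $(x_0,t_0)\notin\supp w$.
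\end{lemma}

\begin{proof}
Translate $w$ in time so that $t_1=0$, and shrink $N$ so that $\psi$ is bounded. For $\tau\ge1$ put
\[
  W(x,s)=\int_\R e^{-\tau(t-is)^2/2}\,w(x,t)\,dt.
\]
Integration by parts shows that applying $\partial_s$ to $W$ amounts to applying $i\partial_t$ to $w$. Hence $W$ is harmonic for the Laplacian $\Delta=\Dg+\partial_s^2$ of $M\times\R$.

The kernel has modulus $e^{\tau(s^2-t^2)/2}$. For $x\in N$, the function $w$ and its derivatives vanish unless $t^2/2\ge\psi(x)$, and in that case $e^{-\tau t^2/2}\le e^{-(\tau-1)\psi(x)}e^{-t^2/2}$. Thus, with constants independent of $\tau$ here and below,
\begin{equation}\label{eq:W}
  |W|+|\nabla W|\le Ce^{-\tau(\psi(x)-s^2/2)}\qquad\text{on }N\times\R.
\end{equation}

Let $\rho$ be the distance in $M\times\R$ to the point $p=(x_0,0)$, and let
\[
  \Psi=\psi(x)-s^2/2-\rho^4.
\]
At $p$ we have $\nabla\Psi=(\nabla\psi,0)$ and $\nabla^2\Psi=\nabla^2\psi-ds^2$. By \eqref{eq:psi}, condition \eqref{eq:convexity} holds with $m$ slightly larger than $1$. Take $O\subset N\times\R$ from Lemma~\ref{lem:carleman}, and a cutoff $\chi\in C_c^\infty(O)$ equal to $1$ near $p$. The function $\Delta(\chi W)=2\nabla\chi\cdot\nabla W+W\Delta\chi$ is supported in $\{\rho^4\ge2\delta\}$ for some fixed $\delta>0$. So Lemma~\ref{lem:carleman} and \eqref{eq:W} give, for large $\tau$,
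\[
  \|e^{\tau\Psi}\chi W\|_{L^2}\le\|e^{\tau\Psi}\Delta(\chi W)\|_{L^2}\le Ce^{-2\delta\tau}.
\]

On a small ball around $p$ we have $\chi=1$ and $\Psi\ge t_0^2/2-\delta$. The $L^2$ norm of $W$ on that ball is therefore $O(e^{-\tau R})$, where $R=t_0^2/2+\delta$. By interior estimates for harmonic functions, both
\[
  W(x,0)=\int_\R e^{-\tau t^2/2}w(x,t)\,dt\quad\text{and}\quad
  \partial_sW(x,0)=i\int_\R e^{-\tau t^2/2}\partial_tw(x,t)\,dt
\]
are $O(e^{-\tau R})$ for all $x$ in a fixed neighborhood of $x_0$. By Lemma~\ref{lem:laplace}, $w(x,\cdot)$ and its derivative are both odd on $\{t^2/2<R\}$. So $w(x,\cdot)$ vanishes on this open interval, which contains $t_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:arrival}]
We may assume $f\ne0$. Put $\Sigma=\supp w^f$. Finite speed of propagation \cite[Chapter~2]{Tay} states that $d(x,\supp f)\le|t|$ on $\Sigma$, which is the inequality $\ge$ in \eqref{eq:arrival}.

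For the converse, fix $\eps>0$ and $\kappa>1$. The function
\[
  |t+i\eps|+\kappa\,d(x,y)
\]
attains its minimum over the closed set $\Sigma$ at some point $(x_0,t_0)$. It suffices to show that $x_0=y$. Indeed, $\Sigma$ contains $\supp f\times\{0\}$, so then $(y,t_0)\in\Sigma$ and $|t_0|\le\eps+\kappa\,d(y,\supp f)$, and we let $\eps\to0$ and $\kappa\to1$.

Suppose that $x_0\ne y$. On a shortest geodesic from $x_0$ to $y$, choose $y'\ne x_0$ so close to $x_0$ that
\[
  \phi(x)=\kappa\,\big(d(x_0,y')-d(x,y')\big)
\]
is smooth near $x_0$. Then $\phi(x_0)=0$ and $|\nabla\phi(x_0)|=\kappa$. Minimality and the triangle inequality in $M$ give
\[
  |t+i\eps|-|t_0+i\eps|\ge\kappa\,\big(d(x_0,y)-d(x,y)\big)\ge\phi(x)\qquad\text{on }\Sigma.
\]
For $0<a<\eps$, let $q\in\C$ be the point of the segment from $0$ to $t_0+i\eps$ with $|q|=|t_0+i\eps|-a$. The triangle inequality in $\C$ gives
\begin{equation}\label{eq:touch}
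  |t+i\eps-q|\ge|t+i\eps|-|q|\ge a+\phi(x)\qquad\text{on }\Sigma,
\end{equation}
with equality throughout at $(x_0,t_0)$. Set
\[
  t_1=\re q,\qquad\psi=\tfrac12(a+\phi)^2-\tfrac12(\eps-\im q)^2.
\]
For $x$ near $x_0$ we have $a+\phi(x)>0$, so we may square \eqref{eq:touch}. The result is $\frac12(t-t_1)^2\ge\psi(x)$ for all $(x,t)\in\Sigma$ with $x$ near $x_0$, with equality at $(x_0,t_0)$. Finally,
\[
  \nabla\psi=a\nabla\phi,\qquad\nabla^2\psi=d\phi\otimes d\phi+a\nabla^2\phi\qquad\text{at }x_0.
\]
Since $|\nabla\phi(x_0)|=\kappa>1$, condition \eqref{eq:psi} holds when $a$ is small. Lemma~\ref{lem:local} gives $(x_0,t_0)\notin\Sigma$, a contradiction.
\end{proof}

\section{Analysis of the inverse problem}\label{sec:inverse}

We now compare $M$ with $\wt M$. The measurement is used only in the first subsection, and waves only in the second.

\subsection{One measurement determines the local spectral projections}

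\begin{proof}[Proof of Proposition~\ref{prop:projections}]
For $\xi\in L^2(V)$, put $D(t)\xi=(K(t)\xi)|_V-(\wt K(t)\xi)|_V$. By Proposition~\ref{prop:solution}, the hypothesis says that $D*h=0$ on $[0,T)$.

We show by induction that $D(t)\xi_k=0$ for all $t>0$. Assume this for the indices below $k$. The pulses with indices above $k$ vanish before time $T_k$, so
\[
  v(t)=\int_0^ta_k(r)\,D(t-r)\xi_k\,dr
\]
vanishes on $(0,T_k)$. It is real analytic for $t>\max\supp a_k$, and $\max\supp a_k<T_k$. Hence $v=0$ on $(0,\infty)$. Taking Laplace transforms, we get $\mathcal La_k(s)\,\mathcal L(D\xi_k)(s)=0$ for $s>0$. Since $\mathcal La_k(s)>0$ and the Laplace transform is injective, $D\xi_k=0$.

The $\xi_k$ span a dense subspace, so $D=0$. Now \eqref{eq:resolvent}, with $z=s^\alpha$, gives
\[
  \sum_\lambda\frac{(P_\lambda\xi)|_V}{z+\lambda^\beta}=\sum_\lambda\frac{(\wt P_\lambda\xi)|_V}{z+\lambda^\beta}\qquad(z>0,\ \xi\in L^2(V)).
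\]
Both sides are meromorphic $L^2(V)$-valued functions of $z\in\C$, because the spectra are discrete. Comparing their residues at $z=-\lambda^\beta$ gives \eqref{eq:projections}.
\end{proof}

\subsection{The local spectral projections determine the manifold}

\begin{proof}[Proof of Theorem~\ref{thm:isometry}]
\emph{Step 1: a unitary operator.}
Normalize the volume measures $\mu$ and $\wt\mu$ to have total mass one; this does not change the projections. Then $P_0\xi=\int\xi\,d\mu$, so the case $\lambda=0$ of \eqref{eq:projections} says that $\mu=\wt\mu$ on $V$. Consequently, for $\xi,\eta\in L^2(V)$,
\[
  \langle P_\lambda\xi,P_\lambda\eta\rangle=\langle P_\lambda\xi,\eta\rangle=\langle\wt P_\lambda\xi,\eta\rangle=\langle\wt P_\lambda\xi,\wt P_\lambda\eta\rangle.
\]
The vectors $P_\lambda\xi$ fill the finite-dimensional space $\ker(\Dg+\lambda)$, since an eigenfunction orthogonal to all of them vanishes on $V$ and is therefore zero. The same holds on $\wt M$. Thus $P_\lambda\xi\mapsto\wt P_\lambda\xi$ is a well-defined unitary map between the eigenspaces. The direct sum of these maps is a unitary operator $U:L^2(M)\to L^2(\wt M)$ with
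\begin{equation}\label{eq:U}
  UP_\lambda=\wt P_\lambda U,\qquad(Uf)|_V=f|_V\qquad(f\in L^2(M)).
\end{equation}
The second identity holds for eigenfunctions by \eqref{eq:projections}, and in general by linearity and continuity. It follows that $U1=1$ and that $U$ intertwines the Laplacians. In particular, $U$ maps $C^\infty(M)$, the intersection of the domains of the powers of $\Dg$, onto $C^\infty(\wt M)$.

\smallskip
\emph{Step 2: $U$ respects distances from points of $V$.}
Let $y\in V$, and write $d_y=d(y,\cdot)$ and $\wt d_y=\wt d(y,\cdot)$. For $f\in C^\infty(M)$, \eqref{eq:U} shows that the waves $w^f$ and $\wt w^{Uf}$ agree on the open set $V\times\R$. By Proposition~\ref{prop:arrival},
\[
  d(y,\supp f)=\wt d(y,\supp Uf).
\]
So for every $r>0$, the operator $U$ maps $C_c^\infty(\{d_y>r\})$ onto $C_c^\infty(\{\wt d_y>r\})$. Being unitary, it intertwines the orthogonal projections onto the $L^2$ closures of these spaces:
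\[
  U(\mathbf 1_{\{d_y>r\}}f)=\mathbf 1_{\{\wt d_y>r\}}Uf\qquad(f\in L^2(M)).
\]
Integrating over $r\in(0,\infty)$, we obtain
\begin{equation}\label{eq:distance}
  U(d_yf)=\wt d_y\,Uf,\qquad\text{and in particular}\quad Ud_y=\wt d_y.
\end{equation}

\smallskip
\emph{Step 3: $U$ is multiplicative.}
Let $\mathcal A$ be the set of those $b\in C(M)$ for which $U(bf)=Ub\cdot Uf$ for all $f\in L^2(M)$. It is a linear space, and it is closed under products because $U(bcf)=Ub\cdot Uc\cdot Uf=U(bc)\cdot Uf$ for $b,c\in\mathcal A$. It is closed under uniform limits, since both sides of the defining identity then converge in $L^1(\wt M)$. It contains $1$ and, by \eqref{eq:distance}, the real functions $d_y$ with $y\in V$.

These functions separate points. Suppose that $d_y(x)=d_y(x')$ for all $y\in V$. Take $y\in V\setminus\{x\}$, a shortest geodesic $\gamma$ from $y$ to $x$, and an interior point $z$ of $\gamma$ that lies in $V$. Then $d(y,x')=d(y,z)+d(z,x')$. So the part of $\gamma$ up to $z$, followed by a shortest path from $z$ to $x'$, is a shortest path and hence a geodesic. It has the same initial segment and the same length as $\gamma$, so $x'=x$.

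By the Stone--Weierstrass theorem, $\mathcal A=C(M)$. Hence $U$ restricts to an algebra isomorphism $C^\infty(M)\to C^\infty(\wt M)$.

\smallskip
\emph{Step 4: the isometry.}
What remains is standard. Fix $\wt x\in\wt M$. The smooth functions $f$ with $Uf(\wt x)=0$ form a proper ideal. They have a common zero $\Phi(\wt x)\in M$, for otherwise, by compactness, the ideal would contain an invertible sum $\sum_j\bar f_jf_j$. Since $f-Uf(\wt x)$ belongs to the ideal,
\[
  Uf=f\circ\Phi\qquad(f\in C^\infty(M)).
\]
The map $\Phi$ is smooth because it pulls smooth functions back to smooth functions. The same argument for $U^{-1}$ provides a smooth inverse. By \eqref{eq:U}, $\Phi$ is the identity on $V$, and $\Delta_{\wt g}(f\circ\Phi)=(\Dg f)\circ\Phi$. Comparing principal symbols gives $\Phi^*g=\wt g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:projections} gives \eqref{eq:projections}, and Theorem~\ref{thm:isometry} gives the isometry $\Phi$. Undoing the identification of $\wt V$ with $V$, we have $\Phi=\theta$ on $\wt V$.
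\end{proof}

\end{document}
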